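\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}

\title{On the Feedback Capacity of Gaussian Broadcast Channels with Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feedback can enlarge the capacity region of a Gaussian broadcast channel, but the size of the gain is not understood when there are many receivers: linear feedback codes saturate, while the known outer bound grows without limit. We determine the gain at high power, for independent noises and sufficiently many receivers of each of finitely many types. For the scalar channel we find the whole capacity region to within a gap that vanishes as the power $P$ grows. For an arbitrary vector channel we show that the sum capacity with feedback equals, again to within a vanishing gap, the sum capacity without feedback at power $eP\ln P$. The converse allows perfect feedback, whereas the coding scheme needs only active feedback over arbitrarily noisy links. For identical scalar receivers, the best linear feedback codes lose exactly a factor $e$ in power.
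\end{abstract}

\section{Introduction}

Shannon proved that a memoryless point-to-point channel has the same capacity with and without feedback~\cite{Shannon}. El~Gamal extended this to physically degraded broadcast channels~\cite{EG78,EG81}. Without physical degradation feedback can help, as Dueck showed by an example~\cite{Dueck} and Ozarow and Leung showed for the Gaussian broadcast channel (GBC)~\cite{OL}.

For the scalar GBC with independent noises and perfect feedback, linear codes were developed by Kramer~\cite{Kramer}, Elia~\cite{Elia}, and Ardestanizadeh, Minero and Franceschetti~\cite{AMF}. With $K$ identical receivers, the code of~\cite{AMF} multiplies the power by a factor $\phi(K,P)$, and its authors left open whether it achieves the sum capacity. Belhadj Amor, Steinberg and Wigger proved that no linear feedback code has a larger sum rate~\cite{BSW}. For fixed $K$ and $P\to\infty$, this code approaches the rate of fully cooperating receivers; see also~\cite{GLSW}. For large $K$ the situation is different. The factor $\phi$ saturates near $\ln P$, whereas the outer bound of~\cite{OL,Kramer} diverges with $K$. Nonlinear schemes have been proposed~\cite{SW,VP,WW}, but to our knowledge nothing published closes this gap.

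The picture with noisy feedback is also incomplete. Pillai and Prabhakaran~\cite{PP} showed that passive feedback from the stronger of two receivers can be useless once it is too noisy, and gave a related result for a vector GBC. The exact threshold for independent noises was found in~\cite{Ravi}. The closing discussion of~\cite{PP} suggests that active feedback should behave differently. These results say when feedback helps, but not by how much.

In this paper we find how much feedback is worth when the power is high and the receivers are many. For the scalar GBC we determine the entire capacity region to within $O(\ln\ln P/\ln P)$ nats. With identical receivers of unit noise variance, the sum capacity is
\[
\tfrac12\ln(eP\ln P)+o(1).
\]
This is half a nat more than linear feedback codes achieve, which answers the question of~\cite{AMF} in the negative. The same rates are achievable with active feedback, however noisy the links. Passive noisy feedback, in contrast, is worth at most a constant factor in power.

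We then consider vector GBCs, with any number of antennas at the transmitter and at the receivers. The sum capacity obeys the same law for all channel matrices: feedback multiplies the power by $e\ln P$.

Our converse interpolates between independent noises and a common noise at the input. The technique is borrowed from spin glass theory~\cite{GT}, and its use is in the spirit of the functional converses of~\cite{LHV}. Our scheme exploits multiuser diversity~\cite{KH}, although the channel has no fading: the diversity lies in the noise, and is discovered only after transmission. The scheme also uses the familiar ideas of adding packets that other receivers have overheard~\cite{GGT,MAT} and of block-Markov feedback coding~\cite{SW,VP,WW}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:scalar} treats the scalar channel and Section~\ref{sec:vector} the vector channel. Section~\ref{sec:conc} lists what remains open. The two main lemmas are proved in the appendix.

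\section{System Model}\label{sec:model}

A transmitter with $M$ antennas serves $J$ types of receivers, with $K$ receivers of each type. At time $i$, a receiver $k$ of type $j$ observes
\[
Y_{k,i}=H_jX_i+Z_{k,i}.
\]
The $H_j$ are fixed nonzero real matrices, and the noises $Z_{k,i}\sim\cN(0,I)$ are independent across $k$ and $i$. We assume that the rows of the $H_j$ together span $\mathbb R^M$; otherwise, restrict the input to their span.

Receiver $k$ wants a message $W_k$. The messages are independent and uniform, and the inputs satisfy $\sum_{i=1}^n\E\|X_i\|^2\le nP$. Rates are in nats. We consider three kinds of feedback.
\begin{itemize}
\item \emph{Perfect.} The input $X_i$ may depend on the messages, all past outputs, and independent randomness.
\item \emph{Active noisy.} Each receiver has its own copy of a fixed memoryless channel of positive capacity leading to the transmitter. It uses this link once per forward channel use, and may code over it. A power-limited Gaussian link of any finite noise variance is an example.
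\item \emph{Passive noisy.} The transmitter sees the past outputs through independent $\cN(0,\sigma_{\sf fb}^2I)$ noises, where $\sigma_{\sf fb}^2>0$.
\end{itemize}

\begin{defn}
Let $R_j$ be the sum of the rates of the receivers of type $j$. The many-receiver capacity region is the closure of the set of $(R_1,\dots,R_J)$ for which there is a finite $K$ and a sequence of codes whose average error probability vanishes as $n\to\infty$. We write $\cC^{\sf pf}(P)$, $\cC^{\sf act}(P)$ and $\cC^{\sf pas}(P)$ for the three kinds of feedback, and $\cC^{\sf wo}(P)$ for no feedback.
\end{defn}

Thus $K$ may depend on $P$ and on the rates, but not on the blocklength. By time sharing, $R_j$ can be divided equally among the receivers of type $j$. Without feedback, one receiver per type already achieves $\cC^{\sf wo}$. With perfect feedback the transmitter can simulate the noisy links, so
\[
\cC^{\sf wo}(P)\subseteq\cC^{\sf act}(P)\subseteq\cC^{\sf pf}(P).
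\]
We write $\lambda=\ln P$. Constants in $O(\cdot)$ terms as $P\to\infty$ depend only on the $H_j$.

\section{The Capacity Region at High Power}\label{sec:scalar}

Consider first the scalar channel in which type $j$ has noise variance $\sigma_j^2$, that is, $M=1$ and $H_j=h_j=1/\sigma_j$. Our main result locates the boundary of the capacity region in every direction.

\begin{theorem}\label{thm:scalar}
Let $\cC$ be either $\cC^{\sf pf}(P)$ or $\cC^{\sf act}(P)$. Uniformly over probability vectors $\theta=(\theta_1,\dots,\theta_J)$, the largest $R$ with $R\theta\in\cC$ is
\[
\frac12\ln\Bigl(eP\ln P\sum_{j=1}^J\frac{\theta_j}{\sigma_j^2}\Bigr)+O\Bigl(\frac{\ln\ln P}{\ln P}\Bigr).
\]
\end{theorem}

To compare with linear codes, take $J=1$ and $\sigma_1=1$. By~\cite{AMF,BSW}, the linear-feedback sum capacity is $\frac12\ln(1+P\phi)$, where $\phi\in[1,K]$ solves
\[
(1+P\phi)^{K-1}=\bigl(1+\tfrac PK\phi(K-\phi)\bigr)^K.
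\]
Rearranging gives
\[
\frac{P\phi^2}{1+P\phi}=K\bigl(1-(1+P\phi)^{-1/K}\bigr)\le\ln(1+P\phi).
\]
Hence $\phi\le\ln(1+P\phi)+1/P$ for all $K$. As $K\to\infty$ the displayed inequality becomes an equality, which forces $\phi\ge\ln P$ in the limit. So linear codes achieve $\frac12\ln(P\ln P)+o(1)$ and no more. Their loss is a factor $e$ in power, or $4.34$~dB.

Passive noisy feedback is much weaker. For any channel of Section~\ref{sec:model},
\[
\cC^{\sf pas}(P)\subseteq\cC^{\sf wo}\bigl((1+\sigma_{\sf fb}^{-2})P\bigr).
\]
Indeed, all that the transmitter learns is the sum of the forward and feedback noises on each link. As in~\cite{PP,Ravi}, split each forward noise into a multiple of this sum and an independent remainder, whose variance is $1/(1+\sigma_{\sf fb}^{-2})$. Revealing the sums to all terminals in advance leaves a channel without feedback, with only the remainders as noise.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:scalar}]
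The three lemmas below are stated for general $M$, since we use them again in Section~\ref{sec:vector}.

\emph{Converse.} The following bound holds at every power and does not depend on $K$.

\begin{lemma}\label{lem:outer}
Let $S$ be a positive definite $M\times M$ matrix, and let $\mu_j\in(0,1)$ satisfy $H_jSH_j^T\preceq(1-\mu_j)I$ for all $j$. Then every point of $\cC^{\sf pf}(P)$ satisfies
\[
\sum_j\mu_jR_j\le\frac M2\ln\frac{P+\tr S}{M}-\frac12\ln\det S.
\]
\end{lemma}

The proof is in the appendix. Put $G=\sum_j\theta_jh_j^2$, and choose $S=1/(G\lambda)$ and $\mu_j=1-h_j^2S$. These weights are positive for large $P$, and $\sum_j\mu_j\theta_j=1-1/\lambda$. Therefore $R\theta\in\cC^{\sf pf}(P)$ implies
\[
2R\le\frac{\ln(1+PG\lambda)}{1-1/\lambda}=\ln(ePG\lambda)+O\Bigl(\frac{\ln\lambda}{\lambda}\Bigr).
\]

\emph{Achievability.} Suppose that all receivers have one antenna, $H_j=h_j^T$. We reduce our problem to a broadcast channel \emph{without} feedback, which we call the assisted channel.

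Its inputs are $X\in\mathbb R^M$ and $\xi_1,\dots,\xi_L\in\mathbb R$. It has $J$ \emph{plain} outputs $h_j^TX+Z$. It also has $L$ \emph{assisted} outputs
\[
h_{j(\ell)}^TX+\xi_\ell+Z,\qquad \ell=1,\dots,L,
\]
where $j(\ell)$ is the type of output $\ell$. The noises are standard Gaussian, and each output has its own message. Every codeword must satisfy
\[
\sum_{i=1}^n\|X_i\|^2\le nP,\qquad \frac12\sum_{i=1}^n\xi_{\ell,i}^2\le nD_\ell .
\]

\begin{lemma}\label{lem:inner}
Suppose that the assisted channel supports rates $B_j$ to the plain outputs and $I_\ell>0$ to the assisted outputs. Suppose also that $\sum_{\ell:j(\ell)=j}D_\ell<B_j$ for each type $j$ that has an assisted output. Then $\cC^{\sf act}(P)$ contains the point with coordinates
\[
B_j+\sum_{\ell:j(\ell)=j}(I_\ell-D_\ell),
\]
provided these are nonnegative.
\end{lemma}

The proof is in the appendix, and its idea is as follows. The signal $\xi_\ell$ is never sent. Among about $e^{nD_\ell}$ receivers, one has noise that happens to imitate $\xi_\ell$, and it decodes at rate $I_\ell$. Feedback tells the transmitter which receiver this was, and announcing its name costs rate $D_\ell$. What the lucky receiver decoded is a running sum of other receivers' packets. The transmitter adds the lucky receiver's packet to this sum, so that the receiver can later recover the packet as a difference.

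On the assisted channel we use dirty paper coding~\cite{Costa,CS,WSS}, in the following standard form. Stack layers with input covariances $\Sigma_1,\dots,\Sigma_r$, from bottom to top. If layer $i$ is addressed to a scalar output with channel vector $a$ and unit noise variance, then it carries the rate
\[
\frac12\ln\Bigl(1+\frac{a^T\Sigma_ia}{1+a^T(\Sigma_1+\dots+\Sigma_{i-1})a}\Bigr).
\]
These rates are simultaneously achievable with codewords whose empirical covariance is at most $\sum_i\Sigma_i$. We put the assisted layers at the bottom of the stack and make them thin.

\begin{lemma}\label{lem:thin}
Let $\theta_j\ge0$ be such that $G=\sum_j\theta_jh_jh_j^T$ is positive definite, and put $g_j=h_j^TG^{-1}h_j$. Let $0<u_1<u_2$, with $g_ju_1<1$ for all $j$. There are finite stacks of layers, addressed to assisted outputs of the types with $\theta_j>0$, with the following properties. Their total $X$-covariance is $(u_2-u_1)G^{-1}$. The sums of $I_\ell$ and of $D_\ell$ over type $j$ come arbitrarily close to $\bar I_j$ and $\bar D_j$, where
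\begin{align*}
2\bar I_j&=\theta_j(1-g_ju_1)\Bigl(\frac1{u_1}-\frac1{u_2}\Bigr)+\theta_jg_j\ln\frac{u_2}{u_1},\\
2\bar D_j&=\theta_j(1-g_ju_1)^2\Bigl(\frac1{u_1}-\frac1{u_2}\Bigr).
\end{align*}
\end{lemma}

To prove this, divide $[u_1,u_2]$ into intervals $[u,u+\delta]$, stacked in increasing order. For each interval and each $j$ with $\theta_j>0$, create an assisted output $\ell$ of type $j$. Its layer has the covariance of
\[
X=\sqrt{\theta_j\delta}\,G^{-1}h_j\,x,\qquad
\xi_\ell=\sqrt{\theta_j\delta}\,\frac{1-g_ju_1}{u}\,x,
\]
where $x\sim\cN(0,1)$. The layers of one interval have total $X$-covariance $\delta G^{-1}$. So output $\ell$ sees noise plus interference of variance $1+g_j(u-u_1)+O(\delta)$. Its signal has amplitude $\sqrt{\theta_j\delta}\,(1+g_j(u-u_1))/u$. Hence
\[
2I_\ell=\theta_j\delta\,\frac{1+g_j(u-u_1)}{u^2}+O(\delta^2),
\]
while $2D_\ell=\theta_j\delta(1-g_ju_1)^2/u^2$. Summing over the intervals and letting $\delta\to0$ proves Lemma~\ref{lem:thin}.

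Since $\sum_j\theta_jg_j=M$, the net contribution of these layers satisfies
\begin{align}
&2\sum_j(\bar I_j-\bar D_j)\notag\\
&\quad=\sum_j\theta_jg_j\Bigl[\ln\frac{u_2}{u_1}+(1-g_ju_1)\Bigl(1-\frac{u_1}{u_2}\Bigr)\Bigr]\notag\\
&\quad\ge M\Bigl[\ln\frac{u_2}{u_1}+1-u_1\max_jg_j-\frac{u_1}{u_2}\Bigr].\label{eq:net}
\end{align}
The term $1$ in the last bracket is the source of the factor $e$.

Now return to $M=1$. Let $g^*=\max_{j,j'}h_j^2/h_{j'}^2$, so that $1/g^*\le g_j\le g^*$ for every $\theta$. For large $P$, choose
\[
u_2=\lambda^2,\qquad 1/u_1=\lambda-4g^*\ln\lambda .
\]
Put all the remaining power in one top layer, time-shared among the plain outputs. When this layer is addressed to type $j$, twice its rate is
\[
\ln\frac{1+h_j^2P}{1+g_j(u_2-u_1)}\ \ge\ b:=\ln\frac{GP}{u_2}-\frac{g^*}{u_2}.
\]
So any nonnegative $B_j$ with $2\sum_jB_j=b$ are available. Define $R=b/2+\sum_j(\bar I_j-\bar D_j)$. By~\eqref{eq:net},
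\[
2R\ge\ln(ePG\lambda)-O(\ln\lambda/\lambda).
\]
In particular, $2R\ge\lambda$ for large $P$, uniformly in $\theta$.

Set $B_j=\theta_jR-(\bar I_j-\bar D_j)$, so that $2\sum_jB_j=b$. Since $\ln(u_2/u_1)\le3\ln\lambda$, we have $2\bar I_j\le\theta_j(\lambda-g^*\ln\lambda)$. Thus
\[
B_j-\bar D_j=\theta_jR-\bar I_j>0\qquad\text{whenever }\theta_j>0.
\]
Lemma~\ref{lem:inner} therefore applies to all sufficiently fine stacks. As the region is closed, $R\theta\in\cC^{\sf act}(P)$.
\end{IEEEproof}

\section{Vector Broadcast Channel with Feedback}\label{sec:vector}

One might expect the gain to depend on the geometry of the channel when there are several antennas. For the sum capacity it does not. Let $C^{\sf pf}$, $C^{\sf act}$ and $C^{\sf wo}$ denote the largest values of $\sum_jR_j$ in the corresponding regions.

\begin{theorem}\label{thm:vector}
For arbitrary channel matrices $H_1,\dots,H_J$, both $C^{\sf pf}(P)$ and $C^{\sf act}(P)$ equal
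\[
C^{\sf wo}(eP\ln P)+O\Bigl(\frac{\ln\ln P}{\ln P}\Bigr).
\]
\end{theorem}

The converse follows the scalar case. In the scheme, a receiver can no longer decode all the plain layers, so each type must be given enough plain rate to carry its own announcements.

\begin{IEEEproof}
Let $\mathcal G$ be the set of matrices $\sum_jH_j^TQ_jH_j$ with $Q_j\succeq0$ and $\sum_j\tr Q_j\le M$. Let $G$ maximize the determinant over $\mathcal G$. By the spanning assumption, $G\succ0$. The sum capacity without feedback is~\cite{VJG,VT}
\begin{align}
C^{\sf wo}(P)&=\max_{G'\in\mathcal G}\frac12\ln\det\Bigl(I+\frac PMG'\Bigr)\notag\\
&=\frac M2\ln\frac PM+\frac12\ln\det G+O(1/P).\label{eq:wo}
\end{align}
Optimality of $G$ gives $\tr(G^{-1}G')\le M$ for all $G'\in\mathcal G$. Taking $G'=MH_j^Tvv^TH_j$ with $\|v\|=1$, we obtain
\begin{equation}\label{eq:KW}
H_jG^{-1}H_j^T\preceq I .
\end{equation}
This is the Kiefer--Wolfowitz condition of optimal design~\cite{KW}.

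\emph{Converse.} By~\eqref{eq:KW}, Lemma~\ref{lem:outer} applies with $S=G^{-1}/\lambda$ and all $\mu_j=1-1/\lambda$. It gives
\begin{align*}
2C^{\sf pf}(P)&\le\frac{M\ln(P\lambda/M)+\ln\det G+O(1/P)}{1-1/\lambda}\\
&=M\ln\frac{eP\lambda}{M}+\ln\det G+O\Bigl(\frac{\ln\lambda}{\lambda}\Bigr),
\end{align*}
which is the required bound by~\eqref{eq:wo}.

\emph{Achievability.} Diagonalize the optimal $Q_j$ to write
\[
G=\sum_{i\in\cS_0}\theta_ih_ih_i^T,\qquad \theta_i>0,\quad\sum_i\theta_i\le M.
\]
Here each $h_i\ne0$ has the form $H_j^Tv$ for some type $j$ and unit vector $v$. Assign to each $i$ its own receivers of that type, and let them project their outputs on $v$. They then form a single-antenna type with channel vector $h_i$. By~\eqref{eq:KW}, $g_i\le1$. Since $\sum_i\theta_ig_i=M$, every $g_i$ equals $1$.

Apply Lemma~\ref{lem:thin} with $u_2=\lambda^2$ and $1/u_1=\lambda-3\ln\lambda$. Then
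\begin{equation}\label{eq:Dbar}
2\bar D_i\le\theta_i(\lambda-3\ln\lambda).
\end{equation}
To construct the plain layers, define for $\cS\subseteq\cS_0$
\[
A(\cS)=\frac MPI+\frac1{u_2}\sum_{i\in\cS}\theta_ih_ih_i^T .
\]
For large $P$ we have $A(\cS_0)\preceq G/(u_2-u_1)$. So the assisted layers have total $X$-covariance at most $A(\cS_0)^{-1}$.

Remove the indices from $\cS_0$ one at a time. When $i$ is removed from the current set $\cS$, add a layer for plain output $i$ with $X$-covariance
\[
A(\cS\setminus i)^{-1}-A(\cS)^{-1}\succeq0 .
\]
By induction, the layers below it have $X$-covariance at most $A(\cS)^{-1}$. The final covariance is at most $A(\emptyset)^{-1}=(P/M)I$, so the power constraint holds.

Let $x=h_i^TA(\cS)^{-1}h_i$ and $x'=h_i^TA(\cS\setminus i)^{-1}h_i$. Then $x\ge u_2-u_1$, and the Sherman--Morrison formula gives
\[
\frac{x'}x=1+\frac{\theta_ix'}{u_2}=\frac{\det A(\cS)}{\det A(\cS\setminus i)} .
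\]
Twice the rate of the new layer is at least
\begin{equation}\label{eq:layer}
\ln\frac{1+x'}{1+x}\ge\ln\frac{x'}{x}-O(\lambda^{-2}).
\end{equation}
The determinants telescope. So for every order of removal,
\begin{equation}\label{eq:plain}
2\sum_iB_i\ge M\ln\frac{P}{Mu_2}+\ln\det G-O(\lambda^{-2}).
\end{equation}

Suppose that the last $M$ indices removed form a set $\mathcal I$ whose vectors are a basis. When $i\in\mathcal I$ is removed, $h_i$ lies outside the span of the remaining vectors. Hence $x'$ is at least a positive constant times $P$, and~\eqref{eq:layer} is at least $\lambda-2\ln\lambda-O(1)$.

Now time-share among such orders, giving $\mathcal I$ the fraction
\[
\det\Bigl(\sum_{i\in\mathcal I}\theta_ih_ih_i^T\Bigr)\Big/\det G .
\]
This does not affect the assisted layers, which lie below. By the Cauchy--Binet formula the fractions sum to one, and those with $i\in\mathcal I$ sum to
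\[
1-\frac{\det(G-\theta_ih_ih_i^T)}{\det G}=\theta_ig_i=\theta_i .
\]
Thus $2B_i\ge\theta_i(\lambda-2\ln\lambda-O(1))$. By~\eqref{eq:Dbar}, $B_i>\bar D_i$ for large $P$, so Lemma~\ref{lem:inner} applies. Adding~\eqref{eq:net} and~\eqref{eq:plain},
\[
2C^{\sf act}(P)\ge M\ln\frac{eP}{Mu_1}+\ln\det G-O(1/\lambda).
\]
Since $\ln(1/u_1)=\ln\lambda-O(\ln\lambda/\lambda)$, this matches the converse.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

For Gaussian broadcast channels with independent noises and many receivers, we found the scalar capacity region and the vector sum capacity to within a gap that vanishes at high power. The answer is the same for perfect feedback and for arbitrarily noisy active feedback. Passive noisy feedback cannot attain it, and for identical scalar receivers neither can linear feedback codes.

These results are asymptotic. They do not give the exact capacity at a finite power, for a prescribed number of receivers, or with passive noisy feedback. Our scheme also uses an enormous number of receivers, and it would be valuable to know how many are needed to obtain the factor $e$.

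Independence of the noises is essential. If all receivers share a noise component added to a scalar input, the cut-set bound limits the gain of feedback to a constant factor in power. The transition between these two behaviours remains to be determined.

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:outer}]
Fix $K$, and write $H_k$ and $\mu_k$ for the matrix and weight of receiver $k$. Put $\Gamma_k=I-H_kSH_k^T\succeq\mu_kI$.

\emph{Step 1: an interpolation inequality.}
Let $Z_k\sim\cN(0,I)$, $\tilde Z_k\sim\cN(0,\Gamma_k)$, $N\sim\cN(0,S)$ and a random element $\omega$ be independent. Let $\varphi_k(\omega,y)$ be measurable functions bounded between positive constants. We claim that
\begin{multline}\label{eq:interp}
\E_Z\ln\E_\omega\prod_k\varphi_k(\omega,Z_k)^{\mu_k}\\
\le\E_N\ln\E_\omega\prod_k\bigl(\E_{\tilde Z}\,\varphi_k(\omega,H_kN+\tilde Z_k)\bigr)^{\mu_k}.
\end{multline}
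For $\tau\in[0,1]$, define
\begin{align*}
v_k(\tau,\omega,y_k)&=\mu_k\ln\E_{\tilde Z}\,\varphi_k(\omega,y_k+\sqrt\tau\tilde Z_k),\\
\Phi(\tau,y)&=\ln\E_\omega\exp\sum_kv_k(\tau,\omega,y_k),\\
\psi(\tau)&=\E\,\Phi\bigl(\tau,(\sqrt{1-\tau}\,Z_k+\sqrt\tau H_kN)_k\bigr).
\end{align*}
The claim is that $\psi(0)\le\psi(1)$.

For $\tau$ bounded away from $0$, each $v_k$ is smooth with bounded derivatives. The heat equation gives
\[
2\,\partial_\tau v_k=\tr(\Gamma_k\nabla^2v_k)+\mu_k^{-1}\nabla v_k^T\Gamma_k\nabla v_k .
\]
Let $\langle\cdot\rangle$ denote expectation over $\omega$ with its law reweighted by $\exp\sum_kv_k$. Let $\Omega$ be the covariance matrix of the stacked vector $(\nabla v_k)_k$ under this law. Then $\partial_\tau\Phi=\sum_k\langle\partial_\tau v_k\rangle$. The Hessian $\nabla^2\Phi$ is the sum of $\Omega$ and the block diagonal matrix with blocks $\langle\nabla^2v_k\rangle$.

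Let $\mathbf H$ be the matrix obtained by stacking the $H_k$. Gaussian integration by parts gives
\[
2\psi'(\tau)=\E\bigl[2\,\partial_\tau\Phi+\tr\bigl((\mathbf HS\mathbf H^T-I)\nabla^2\Phi\bigr)\bigr].
\]
The diagonal blocks of $\mathbf HS\mathbf H^T-I$ are $-\Gamma_k$, so the terms containing $\nabla^2v_k$ cancel. We are left with
\begin{multline*}
2\psi'(\tau)=\E\Bigl[\sum_k\mu_k^{-1}\langle\nabla v_k^T\Gamma_k\nabla v_k\rangle-\tr\Omega\\
+\tr(\mathbf HS\mathbf H^T\Omega)\Bigr].
\end{multline*}
The sum over $k$ is at least $\sum_k\langle\|\nabla v_k\|^2\rangle\ge\tr\Omega$, and the last trace is nonnegative. Hence $\psi'\ge0$ on $(0,1)$.

Continuity of $\psi$ at $1$ is clear. As $\tau\to0$, the Lebesgue differentiation theorem, Fubini's theorem and bounded convergence give $\Phi(\tau,y)\to\Phi(0,y)$ for almost every $y$. Moreover, $\Phi$ is bounded, and the law of its argument in $\psi$ converges in total variation to the standard Gaussian. So $\psi$ is continuous at $0$, and~\eqref{eq:interp} follows.

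\emph{Step 2: a potential for the code.}
Consider a code of length $n$ with message sets $\mathcal W_k$, decoders $\hat W_k$ and error probability $P_e$. Define
\[
f_k(w_k,y_k^n)=\tfrac12+\tfrac12|\mathcal W_k|\,\mathbf 1\{\hat W_k(y_k^n)=w_k\}.
\]
For every $y_k^n$, the average of $f_k$ over $w_k$ is $1$.

Let $\beta=(P+\tr S)/M$. Take auxiliary variables $\tilde X_l\sim\cN(0,\beta I)$ and $\tilde Z_{k,l}\sim\cN(0,\Gamma_k)$, independent of each other and of the communication. Put $\tilde Y_{k,l}=H_k\tilde X_l+\tilde Z_{k,l}$. For $0\le i\le n$, define
\[
V_i=\ln\E_{\tilde X}\prod_k\Bigl(\E_{\tilde Z}f_k\bigl(W_k,Y_k^i,(\tilde Y_{k,l})_{l>i}\bigr)\Bigr)^{\mu_k}.
\]
This is a function of the messages and of the true outputs up to time $i$.

The messages are independent, and $t\mapsto\ln t$ and $t\mapsto t^{\mu_k}$ are concave. So Jensen's inequality gives $\E V_0\le0$. At the other end,
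\[
\E V_n\ge\sum_k\mu_k\bigl[(1-P_e)\ln|\mathcal W_k|-\ln2\bigr].
\]

Now condition on the messages, the outputs before time $i$, and $X_i=x$. The noises at time $i$ remain independent standard Gaussians. Let $F(\tilde x)$ be the expression for $e^{V_{i-1}}$ with $\tilde X_i$ held at $\tilde x$, so that $e^{V_{i-1}}=\E F(\tilde X_i)$. Apply~\eqref{eq:interp} with $\omega=(\tilde X_l)_{l>i}$ and
\[
\varphi_k(\omega,z)=\E_{\tilde Z}f_k\bigl(W_k,Y_k^{i-1},H_kx+z,(\tilde Y_{k,l})_{l>i}\bigr).
\]
It shows that the conditional mean of $V_i$ is at most $\E_N\ln F(x+N)$. By the variational formula for relative entropy, this is at most
\begin{multline*}
V_{i-1}+D\bigl(\cN(x,S)\,\|\,\cN(0,\beta I)\bigr)\\
=V_{i-1}+\frac12\Bigl[\ln\frac{\beta^M}{\det S}+\frac{\|x\|^2+\tr S}{\beta}-M\Bigr].
\end{multline*}
Take expectations, sum over $i$, and use the power constraint. This gives $\E V_n\le\frac n2\ln(\beta^M/\det S)$. Dividing by $n$ and letting $n\to\infty$ proves the lemma.
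\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Lemma~\ref{lem:inner}]
We construct a finite protocol, called a \emph{run}, and then code across runs. Until Step~6 the feedback is taken to be error-free.

Fix a small $\epsilon>0$ and a number of blocks $m$. All $o(\cdot)$ terms refer to $n\to\infty$. Since the region is closed, we may assume that there are codes of length $n$ for the assisted channel with message sets of sizes $\lceil e^{nB_j}\rceil$ and $\lceil e^{nI_\ell}\rceil$ and error probability $o(1)$. Regard the message sets as cyclic groups.

Each time this code is used, every message is shifted by a fresh uniform dither known to all terminals. The encoded message tuple is then uniform and independent of the past. Only the $X$ part of the codeword is transmitted. Put $\kappa_\ell=\lceil e^{n(D_\ell+2\epsilon)}\rceil$.

\emph{Step 1: lucky decoding.}
Fix a message tuple. Let $\mathsf Q$ be the law of assisted output $\ell$, and let $\mathsf P$ be the law of the output of a real receiver of type $j(\ell)$. Let $E$ be the set of output sequences on which decoder $\ell$ is correct. The two laws differ by the shift $\xi_\ell^n$, so $D(\mathsf Q\|\mathsf P)\le nD_\ell$. By data processing,
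\[
\mathsf Q(E)\ln\frac1{\mathsf P(E)}\le nD_\ell+\ln2 .
\]
By Markov's inequality, $\mathsf Q(E)\ge1-o(1)$ for all but an $o(1)$ fraction of the message tuples. For those tuples, $\mathsf P(E)\ge e^{-n(D_\ell+\epsilon)}$ when $n$ is large. So if at least $\kappa_\ell/2$ real receivers, chosen before the block, apply decoder $\ell$, then with probability $1-o(1)$ one of them is correct.

\emph{Step 2: a long message to a few receivers.}
Let $\mathcal L$ be any finite set with at least two elements. We can convey an element of $\mathcal L$ in two channel uses of total energy $P$, with a decoder that may abstain, in such a way that
\begin{itemize}
\item a receiver of a given type is correct with a probability $p>0$ that does not depend on the element, and
\item it is wrong with probability at most $p$.
\end{itemize}
To do so, beamform so that the noiseless received points $x_a$, $a\in\mathcal L$, are equally spaced on a circle about the origin of $\mathbb R^2$. The receiver decides $a$ if its output is within distance $1$ of $\rho x_a$, and abstains if there is no such $a$. For large $\rho$ these discs are disjoint.

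The first property holds by rotational symmetry. On the disc about $\rho x_{a'}$, the log-likelihood ratio of $a'$ to $a$ is at least
\[
\tfrac\rho2\|x_{a'}-x_a\|^2-\|x_{a'}-x_a\| .
\]
For large $\rho$ this exceeds $\ln|\mathcal L|$ for all $a\ne a'$, which gives the second property.

\emph{Step 3: the run.}
A \emph{table} for $\ell$ is a list of $\kappa_\ell$ elements of the $\ell$th message group. Apply Step~2 to type $j(\ell)$ and the set of all $m$-tuples of such tables, and call the resulting probability $p_\ell$.

For each $t\le m$ and each $\ell$, form a \emph{pool} $(t,\ell)$ of receivers of type $j(\ell)$. It consists of $\kappa_\ell$ numbered \emph{cells}, each containing $\lceil1/p_\ell\rceil$ receivers. The pools are disjoint. For every receiver in the pool, the transmitter holds an independent uniform packet from the $\ell$th group. We also set aside one \emph{dedicated} receiver of each type.

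First comes a preparation phase. For each $\ell$, and for $t=m,m-1,\dots,1$ in this order, do the following.
\begin{itemize}
\item Send the tables $T_{t+1,\ell},\dots,T_{m,\ell}$, padded with zero tables, by the code of Step~2. The receivers of pool $(t,\ell)$ feed back their decisions.
\item In each cell with a correct decision, call the first correct receiver the \emph{delegate}. Let $T_{t,\ell}(c)$ be the packet of the delegate of cell $c$, or $0$ if there is none.
\end{itemize}
Each cell has a delegate with probability at least $1-1/e$, independently of the other cells in its pool. So with probability $1-o(1)$, every pool has at least $\kappa_\ell/2$ delegates.

Next come $m$ blocks of the assisted-channel code. Set $s_{1,\ell}=0$. In block $t=1,\dots,m$, do the following.
\begin{itemize}
\item Assisted message $\ell$ is $s_{t,\ell}$.
\item Plain message $j$ consists of the cell numbers $c_{t-1,\ell}$ for all $\ell$ with $j(\ell)=j$ (dummy values if $t=1$), together with fresh data for the dedicated receiver. The data have rate
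\[
B_j-\sum_{\ell:j(\ell)=j}(D_\ell+3\epsilon).
\]
The hypothesis of the lemma makes this possible for small $\epsilon$.
\item Each receiver of pool $(t,\ell)$ applies decoder $\ell$ and feeds back its estimate $\hat s$ of $s_{t,\ell}$.
\item The transmitter picks a cell $c_{t,\ell}$ whose delegate has $\hat s=s_{t,\ell}$, or cell $1$ if there is none. It then sets
\[
s_{t+1,\ell}=s_{t,\ell}+T_{t,\ell}(c_{t,\ell}).
\]
\end{itemize}
Finally, for each $\ell$, the pair $(s_{m+1,\ell},c_{m,\ell})$ is sent to type $j(\ell)$ with a single-user code of power at most $P$ and error probability $o(1)$.

The run takes $mn+O(n)+2mL$ channel uses, where the constant in $O(n)$ does not depend on $m$. It obeys the power constraint for every realization.

\emph{Step 4: decoding.}
Consider a receiver in cell $c$ of pool $(t,\ell)$. If it abstained during preparation, it outputs an erasure. Otherwise, it decodes the plain messages of its type in the blocks after $t$, and the final message for $\ell$. This gives it estimates of $c_{t,\ell},\dots,c_{m,\ell}$ and $s_{m+1,\ell}$.

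If its estimate of $c_{t,\ell}$ is not $c$, it outputs an erasure. Otherwise it outputs
\[
s_{m+1,\ell}-\sum_{t'>t}T_{t',\ell}(c_{t',\ell})-\hat s,
\]
computed from its own estimates.

By Steps 1 and 3, with probability $1-o(1)$ the chosen cell has a delegate that knows $s_{t,\ell}$ and all the later tables. The noises of pool $(t,\ell)$ after block $t$ never influence the transmitter. So this delegate makes its remaining decisions with the ordinary error probability $o(1)$. When they are correct, its output is $T_{t,\ell}(c_{t,\ell})$, which is its own packet. Hence the expected number of correct outputs in the pool is at least $1-o(1)$.

We also need to bound the number of outputs that are not erasures. Let $A_c$ be the number of receivers in cell $c$ that did not abstain. Condition on everything except the pool's noises after block $t$. The estimate of $c_{t,\ell}$ is formed from later outputs and dithers alone, so it has the same conditional law $\pi$ at every receiver of the pool. The conditional expected number of non-erasures is therefore
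\[
\sum_c\pi(c)A_c\le\max_cA_c .
\]
Given the tables sent in preparation, $A_c$ is binomial with mean at most $2p_\ell\lceil1/p_\ell\rceil\le4$. So for $\alpha=\frac12\ln n$,
\[
\E\max_cA_c\le\frac1\alpha\ln\sum_c\E e^{\alpha A_c}\le\frac{\ln\kappa_\ell+4e^\alpha}{\alpha}=o(n).
\]

\emph{Step 5: information delivered.}
Let $U$ be a packet, uniform on a set of size $r$, and let $\hat U$ be its receiver's output. Fano's inequality, applied conditionally on no erasure, gives
\[
I(U;\hat U)\ge\Pr(\hat U=U)\ln r-\Pr(\text{no erasure})\ln2 .
\]
Sum this over pool $(t,\ell)$ and use Step~4. The total is at least $nI_\ell-o(n)$. Each dedicated receiver decodes all its data with probability $1-o(1)$; we regard these data as its packet. So the mutual informations of the receivers of type $j$ sum to at least
\begin{equation}\label{eq:total}
mn\Bigl[B_j+\sum_{\ell:j(\ell)=j}(I_\ell-D_\ell-3\epsilon)\Bigr]-o(n).
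\end{equation}

\emph{Step 6: noisy links and outer coding.}
Fix $n$. A run then involves finitely many receivers, and each feeds back at most two symbols from finite sets.

Execute $q$ copies of the run on disjoint sets of receivers, interleaving their transmissions stage by stage in round-robin order. At least $q-1$ channel uses separate consecutive stages of any one copy. During this time its receivers send their feedback symbols over their own links. The links have positive capacity, so the probability of any feedback error within a given copy tends to $0$ as $q\to\infty$. Packets and outputs have finite alphabets, so the mutual informations in each copy converge to their error-free values. Both the total time and the total information are multiplied by $q$.

Now fix $q$ and repeat the interleaved protocol independently many times. Choose the packets of each receiver from its own random outer codebook with independent uniform entries. Averaged over the other codebooks and the dithers, each receiver sees a memoryless channel from $U$ to $\hat U$. It can therefore decode reliably at any rate below $I(U;\hat U)$ per repetition. The number of receivers is finite and fixed, so a union bound shows that some realization of the codebooks and dithers has vanishing error probability.

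Divide~\eqref{eq:total} by the length of a run. Letting $q\to\infty$, then $n\to\infty$, then $m\to\infty$, and finally $\epsilon\to0$ gives the stated rates.
\end{IEEEproof}

\end{document}
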